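\documentclass[oneside]{amsart}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\symp}{\nabla^\perp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Failure of Least Action for Yudovich Solutions]{Failure of the Least Action Principle for Yudovich Solutions of the Euler Equations}
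\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the least action principle for two-dimensional ideal fluids extends to solutions with bounded vorticity, and show that it does not. For a generic continuous initial vorticity on the flat torus, the flow fails to minimize the action on every time interval, and its Morse index there is infinite. Among the Besov spaces $B^0_{\infty,q}$ of vorticities, the principle holds for short times precisely when $q=1$. We also prove that the action of a flow with bounded vorticity exceeds the minimum by at most an amount exponentially small in the inverse of the time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In 1963 Yudovich \cite{yudovich} proved that the two-dimensional Euler equations have a unique global solution for every bounded initial vorticity. Since the supremum of the vorticity is conserved, this has become the standard class for the study of planar ideal flow. Its solutions have well defined particle trajectories, although their velocities need not be Lipschitz; see \cite{drivasla} for a recent Lagrangian account.

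Three years later Arnold \cite{arnold} identified smooth Euler flows with geodesics on the group of volume-preserving diffeomorphisms. One expects a geodesic to minimize the action for a short time, and for regular flows this is true. Ebin and Marsden \cite{ebinmarsden} constructed normal neighborhoods in Sobolev spaces. Brenier \cite{brenier} showed that a flow in a convex domain minimizes on $[0,T]$, even among generalized flows, if its pressure satisfies $D^2p\le \pi^2/T^2$; see also \cite{ambrosiofigalli}. Recently Drivas, Heslin and Misio{\l}ek \cite{dhm} adapted this criterion to flat tori, for velocities which are small in $H^s$. Bounded vorticity gives no bound on $D^2p$, so these results do not apply to Yudovich solutions. The need for a geometric theory of such solutions was pointed out by Drivas, Misio{\l}ek, Shi and Yoneda \cite{dmsy}. To our knowledge, it has remained open whether they obey the least action principle at all.

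The infinitesimal version of the question concerns conjugate points. Along a regular two-dimensional flow the solution operator of the Jacobi equation is the sum of an invertible and a compact operator, and the Morse index of a finite segment is finite \cite{emp,misiolekpreston}. Bauer, Heslin, Misio{\l}ek and Preston \cite{bhmp} used this splitting, together with the corresponding form of the second variation, to study the generalized surface quasi-geostrophic equations. They bounded the number of conjugate points, and located the critical member of the family at which compactness is lost and conjugate points cluster.

In this paper we use the same two tools to settle the question for Yudovich solutions. For a generic continuous vorticity on $\T^2$, the action can be lowered by a smooth perturbation of the flow supported in any prescribed time interval and any prescribed open set (Theorem \ref{failure}). The principle also fails generically, on every interval $(0,T)$, for vorticities in $B^0_{\infty,q}$ with $q>1$. This is sharp, because it holds for short times whenever the velocity is $C^1$, and in particular for $q=1$. In the Yudovich class it survives only up to an exponentially small error (Theorem \ref{minimality}).

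The main step is to use the invertible part of the Jacobi operator as a control. The compact part has no effect on perturbations concentrated at very small scales, and what remains is explicit. It allows us to prescribe the strain felt by one particle while changing the vorticity by an arbitrarily small amount. We make this particle's neighborhood stretch alternately in two directions, after which a single weak Fourier mode makes the index form negative. Vorticity placed at many scales was used to produce large deformations by Bourgain and Li \cite{bourgainli} and by Elgindi and Jeong \cite{elgindijeong}; see \cite{shikhkhalil} for recent ill-posedness results in critical Besov spaces. The role of the invertible part at high frequencies goes back to Shnirelman \cite{shnirelman}, and a generic statement on small scales was recently obtained by Alazard and Said \cite{alazardsaid}. The short waves in our last step are classical \cite{craik,lifschitz}.

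\section{Preliminaries}
We work on $\T^2=\R^2/2\pi\Z^2$ throughout. The standard facts about the Euler equations used below can be found in \cite{majdabertozzi,yudovich}.

\subsection{Configuration Spaces and Yudovich Solutions}
For $s>2$ let $\D^s_\mu$ be the group of area-preserving diffeomorphisms of $\T^2$ of class $H^s$, with the $L^2$ metric. Its geodesics from the identity $e$ are the flows $\gamma_t=\exp_e(tu_0)$ of solutions of
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad \operatorname{div}u=0 .
\end{equation}
Write $\symp=(-\partial_2,\partial_1)$ and $\{f,g\}=\symp f\cdot\nabla g$. Unless stated otherwise, velocities and vorticities have mean zero. The velocity is then recovered from the vorticity $\omega=\partial_1u_2-\partial_2u_1$ by $u=\symp\Delta^{-1}\omega=\K*\omega$. We use two facts from Yudovich's theory.
\begin{enumerate}
\item[(Y1)] Every bounded $\omega_0$ generates a unique weak solution with bounded vorticity, defined for all $t\in\R$. Its flow consists of area-preserving homeomorphisms, and $\omega(t)=\omega_0\circ\gamma_t^{-1}$. The solution is smooth if $\omega_0$ is.
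\item[(Y2)] If the $\omega_0^n$ are uniformly bounded and $u_0^n\to u_0$ in $L^2$, then the velocities, the flows and their inverses converge uniformly on compact time intervals.
\end{enumerate}
We also need the Schauder estimate $\norm{D\K*h}_\infty\le C\norm{h}_{C^{1/2}}$ and its logarithmic form. If $|h|\le M$, $|\nabla h|\le ML$ and $h$ is supported in a disc of radius $r\le2\pi$, then
\begin{equation}\label{log}
\norm{D\K*h}_\infty\le CM\log(e+rL).
\end{equation}

Let $\Delta_m$ be the Littlewood--Paley projections. For $1\le q\le\infty$ let $X_q$ be the completion of the smooth mean-zero functions in the norm
\[
\norm{\omega}_{X_q}=\norm{\omega}_\infty+\norm{\omega}_{B^0_{\infty,q}},\qquad
\norm{\omega}_{B^0_{\infty,q}}=\big\lVert(\norm{\Delta_m\omega}_\infty)_m\big\rVert_{\ell^q}.
\]
Thus $X_\infty$ is the space of continuous mean-zero functions. By (Y1) and (Y2), the map $\omega_0\mapsto\omega(t)$ is a homeomorphism of $X_\infty$ for each $t$. If $\omega_0\in X_1$, then $u\in C([0,T];C^1)$ for some $T>0$, cf. \cite{guoliyin,pakpark}.

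\subsection{The Action and the Index Form}
The action of a path of area-preserving maps over a time interval $J$ is $\A(\gamma)=\frac12\int_J\int_{\T^2}|\dot\gamma|^2\,dx\,dt$. Following \cite{brenier}, a \emph{generalized flow} on $[0,T]$ is a measure $\Pi$ on $H^1$ paths $z:[0,T]\to\T^2$ such that $z(t)$ is distributed according to Lebesgue measure for each $t$. Its action is $\A(\Pi)=\frac12\iint|\dot z|^2\,dt\,d\Pi$. It has the same endpoints as $\gamma$ if $z(T)=\gamma_T(z(0))$ almost everywhere. Every path of area-preserving maps with finite action defines a generalized flow.

Let $J$ be a bounded open interval and $f\in C_c^\infty(J\times\T^2)$. Let $\eta^s_t$ be the time $s$ map of the vector field $\symp f(t,\cdot)$. Then $t\mapsto\eta^s_t\circ\gamma_t$ is a path of area-preserving homeomorphisms with the same endpoints as $\gamma$. The \emph{index form} of a Yudovich solution $u$ is
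\begin{equation}\label{index}
I_u(f)=\int_J\int_{\T^2}\Big(|\nabla g|^2+\omega\,\{f,g\}\Big)\,dx\,dt,\qquad g=\partial_tf+u\cdot\nabla f .
\end{equation}
For smooth solutions this is the formula of Preston \cite{preston} used in \cite{bhmp}, written in terms of stream functions. It remains valid for bounded vorticity.

\begin{lemma}\label{second variation}
As $s\to0$ we have $\A(\eta^s\circ\gamma)=\A(\gamma)+\frac{s^2}{2}I_u(f)+O(s^3)$. For fixed $f$, the number $I_u(f)$ depends continuously on $u$ in the norm of $L^2(J\times\T^2)$.
\end{lemma}

\begin{proof}
Since $\gamma_t$ preserves area,
\[
\A(\eta^s\circ\gamma)=\frac12\iint|\partial_t\eta^s+D\eta^s\,u|^2\,dx\,dt .
\]
This is smooth in $s$, and its derivatives in $s$ are continuous in $u\in L^2$. We compute them for a smooth divergence-free $u$; the formulas extend to $u\in L^2(J;H^1)$ by density.

Let $u^s$ be the Eulerian velocity of the perturbed path and $Y=\symp f$. Then
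\[
\partial_su^s=\partial_tY+u^s\cdot\nabla Y-Y\cdot\nabla u^s=\symp(\partial_tf+u^s\cdot\nabla f).
\]
At $s=0$ this gives $\partial_su^s=\symp g$ and $\partial_s^2u^s=\symp\{g,f\}$. As $\int u\cdot\symp h=-\int\omega h$, the second derivative of the action is \eqref{index}. The first derivative is $-\iint\omega g$, which vanishes for a solution by the vorticity equation.
\end{proof}

\subsection{The Jacobi Equation and the Strain}\label{jacobi}
Along a regular geodesic, the left-translated solution operator of the Jacobi equation has the form
\begin{equation}\label{splitting}
\Phi(t)=\Omega(t)+\Gamma(t),\qquad \Omega(t)=\int_0^t\big(\Ad^*_{\gamma_\tau}\Ad_{\gamma_\tau}\big)^{-1}\,d\tau ,
\end{equation}
with $\Omega(t)$ invertible and $\Gamma(t)$ compact, cf. \cite{bhmp,misiolekpreston}. The operator $\Omega$ records the motion induced by a perturbation of the vorticity as it is carried by the flow. The operator $\Gamma$ records the effect of displacing the vorticity already present. We shall make this splitting directly in the nonlinear equation, and evaluate it along one trajectory.

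Identify $\R^2$ with $\C$. Fix $T>0$, a smooth solution $u$ and a point $a$, and put $\omega_*=\omega_0(a)$. The matrices $A(t)=Du(t,\gamma_t(a))$ and $F(t)=D\gamma_t(a)$ act by
\[
Ay=\tfrac i2\omega_*y+\sigma\bar y,\qquad Fy=\alpha y+\beta\bar y,\qquad|\alpha|^2-|\beta|^2=1 .
\]
Here $\sigma(t)=\partial_{\bar z}u(t,\gamma_t(a))$ is the \emph{strain history} of the particle $a$. We regard it as an element of the Banach space $\mathcal B=C([0,T];\C)$, with norm $\norm{\cdot}$.

For fixed $\omega_*$, any $\sigma\in\mathcal B$ determines $F$ through $\dot F=AF$ and $F(0)=\mathrm{Id}$. It therefore determines a curve $\nu=\beta/\alpha$ in the open unit disc $\mathbb D$. From $\dot\alpha=\frac i2\omega_*\alpha+\sigma\bar\beta$ and $\dot\beta=\frac i2\omega_*\beta+\sigma\bar\alpha$ we obtain
\[
\sigma=\alpha^2\dot\nu,\qquad \dot\alpha=\Big(\frac i2\omega_*+\frac{\bar\nu\dot\nu}{1-|\nu|^2}\Big)\alpha .
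\]
These formulas recover $\sigma$ from $\nu$. Hence $\sigma\mapsto\nu$ is a homeomorphism of $\mathcal B$ onto the set of $C^1$ curves in $\mathbb D$ starting at $0$. Since $F^{-\top}\xi=\alpha\xi-\beta\bar\xi$, we also have
\begin{equation}\label{metric}
|F^{-\top}\xi|^2=\frac{|\xi-\nu\bar\xi|^2}{1-|\nu|^2},\qquad\xi\in\C .
\end{equation}
We call $\sigma$ \emph{simple} if $\nu$ is injective and $\dot\nu$ never vanishes.

\section{The Least Action Principle in the Yudovich Class}

\subsection{Minimizing Properties of the Flows}
We begin with the positive results. The first is a criterion for minimality which makes no reference to the pressure.

\begin{theorem}\label{minimality}
Let $\gamma$ be the flow of a solution $u$ of \eqref{euler} on $[0,T]$.
\begin{enumerate}[\upshape(i)]
\item If $u\in C([0,T];C^1)$ and $T\norm{Du}_\infty\le\frac16$, then $\gamma$ is the unique minimizer of the action among generalized flows with its endpoints. In particular this holds for every $\omega_0\in X_1$ when $T$ is small.
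\item There are absolute constants $c,C>0$ such that, if $M=\norm{\omega_0}_\infty$ and $0<TM\le c$, every generalized flow $\Pi$ with the same endpoints satisfies
\[
\A(\Pi)\ge\A(\gamma)-CTM^2e^{-c/(TM)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $L=\norm{Du}_\infty$. The pressure is $C^1$ in space, because $-\Delta p=\operatorname{tr}(Du)^2$ is continuous. Define
\[
S_t(a)=\int_0^t\Big(\tfrac12|\dot\gamma_\tau(a)|^2-p(\tau,\gamma_\tau(a))\Big)\,d\tau .
\]
Differentiating in $a$ and using $\ddot\gamma=-\nabla p\circ\gamma$ gives Weber's formula $\nabla S_t=D\gamma_t^\top\dot\gamma_t-u_0$.

Let $z$ be an $H^1$ path from $a$ to $\gamma_T(a)$. Write $z(t)=\gamma_t(b(t))$, so that $b$ is a loop based at $a$ and $\dot z-u(t,z)=D\gamma_t\,\dot b$. Weber's formula yields
\[
\tfrac12|\dot z|^2-p(t,z)=\tfrac12|\dot z-u(t,z)|^2+u_0(b)\cdot\dot b+\frac{d}{dt}S_t(b(t)).
\]
Let $\ell$ be the length of $b$. We claim that $|\int u_0(b)\cdot\dot b\,dt|\le L\ell^2$. If $b$ is contractible, this follows on replacing $u_0(b)$ by $u_0(b)-u_0(a)$. Otherwise $\ell\ge2\pi$, and it follows from $\norm{u_0}_\infty\le\sqrt2\pi L$. Moreover $\ell^2\le Te^{2LT}\int|\dot z-u|^2\,dt$, and $LTe^{2LT}\le\frac14$. Hence
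\begin{equation}\label{calibration}
\int_0^T\Big(\tfrac12|\dot z|^2-p(t,z)\Big)\,dt\ge S_T(a)+\frac14\int_0^T|\dot z-u(t,z)|^2\,dt .
\end{equation}
When this is integrated against $\Pi$, the pressure terms on the two sides cancel. We get $\A(\Pi)\ge\A(\gamma)$, with equality only if almost every path is a trajectory of $u$.

(ii) Let $u^r$ be the solution whose initial vorticity is a mollification of $\omega_0$ at scale $r\le\frac12$. By \eqref{log},
\[
\norm{Du^r(t)}_\infty\le CM\log\big(e+\norm{D\gamma^r_t}_\infty/r\big).
\]
For $TM\le1$, Gronwall's inequality then gives $\norm{Du^r}_\infty\le C_1M\log(1/r)$ on $[0,T]$. Choose $r=\exp(-1/(6C_1TM))$, which is at most $\frac12$ if $TM$ is small. Then \eqref{calibration} holds for $u^r$.

Let $\delta(a)$ be a shortest vector from $\gamma_T(a)$ to $\gamma^r_T(a)$. Since $T\norm{Du^r}_\infty\le\frac16$, the energy estimate and Gronwall's inequality give
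\[
\norm{u(t)-u^r(t)}_{L^2}\le CMr,\qquad\norm{\delta}_{L^2}\le CTMr .
\]
In particular $|\A(\gamma)-\A(\gamma^r)|\le CTM^2r$. We also have $\norm{\nabla p^r}_\infty\le C\norm{Du^r}_{L^8}^2\le CM^2$.

We may assume that $\A(\Pi)\le\A(\gamma)\le CTM^2$. Apply \eqref{calibration} for $u^r$ to the paths $z(t)+\frac tT\delta(z(0))$ and integrate against $\Pi$. This gives
\begin{align*}
\A(\gamma^r)&\le\A(\Pi)+C\big(M\norm{\delta}_{L^2}+T^{-1}\norm{\delta}_{L^2}^2+TM^2\norm{\delta}_{L^2}\big)\\
&\le\A(\Pi)+CTM^2r,
\end{align*}
and the result follows.
\end{proof}

\subsection{Controlling the Strain along a Trajectory}
Our next goal is to show that the strain history of a particle can be changed by a large amount through a small change of the vorticity. We keep the notation of Section \ref{jacobi}, with $T$ and $\omega_*$ fixed.

\begin{proposition}\label{steering}
Let $1<q\le\infty$. Let $\omega_0$ be smooth, and suppose that the strain history $\sigma$ of the particle $a$ is simple. Then for every simple $\tau\in\mathcal B$ and every $\delta>0$ there is a smooth $\tilde\omega_0$ such that
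\begin{equation}\label{reach}
\tilde\omega_0(a)=\omega_0(a),\qquad\norm{\tilde\omega_0-\omega_0}_{X_q}<\delta,\qquad\norm{\tilde\sigma-\tau}<\delta,
\end{equation}
where $\tilde\sigma$ is the strain history of $a$ in the solution generated by $\tilde\omega_0$.
\end{proposition}

By a \emph{profile} we mean a real function $\phi\in C_c^\infty(\C\setminus\{0\})$ with integral zero. We put $\phi_\lambda(x)=\phi((x-a)/\lambda)$. Each profile defines a vector field on $\mathcal B$,
\begin{equation}\label{field}
V_\phi(\sigma)(t)=-\frac{i}{2\pi}\int_\C\phi(y)\,\big(\overline{F(t)y}\big)^{-2}\,dy ,
\end{equation}
which is Lipschitz on bounded sets. It is the strain at the origin induced by the transported vorticity $\phi\circ F(t)^{-1}$, and so corresponds to the term $\Omega$ in \eqref{splitting}. The first lemma says that at small scales nothing else contributes.

\begin{lemma}\label{step}
Given a profile $\phi$ and $R>0$, there are $C,\varepsilon_0>0$, depending only on $\phi$, $R$ and $T$, with the following property. Let $\omega_0$ be smooth, with $|\omega_0(a)|\le R$ and $\norm{\sigma}\le R$. For $0<\varepsilon\le\varepsilon_0$, let $\sigma^\lambda$ be the strain history of $a$ in the solution generated by $\omega_0+\varepsilon\phi_\lambda$. Then
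\[
\limsup_{\lambda\to0}\,\norm{\sigma^\lambda-\sigma-\varepsilon V_\phi(\sigma)}\le C\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon\le1$, and let $u^\lambda$ and $\gamma^\lambda$ be the perturbed solution and its flow. Split its vorticity as $\zeta^\lambda+\theta^\lambda$, where
\[
\zeta^\lambda=\omega_0\circ(\gamma^\lambda_t)^{-1},\qquad\theta^\lambda=\varepsilon\phi_\lambda\circ(\gamma^\lambda_t)^{-1}.
\]
Suppose that $\supp\phi\subset\{|y|\le r_\phi\}$, and let $B_\lambda$ be the disc of radius $\lambda r_\phi$ about $a$. Put $G(t)=\norm{D\gamma^\lambda_t}_\infty$ and $G_0(t)=\sup_{B_\lambda}|D\gamma_t^\lambda|$. A $2\times2$ matrix of determinant one has the same norm as its inverse. So $\theta^\lambda$ is supported in a disc of radius $\lambda r_\phi G_0$, and $|\nabla\theta^\lambda|\le C_\phi\varepsilon G_0/\lambda$. By \eqref{log},
\begin{equation}\label{theta}
\norm{D\K*\theta^\lambda}_\infty\le C_\phi\,\varepsilon\log(e+G_0).
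\end{equation}
In the same way $\norm{D\K*\zeta^\lambda}_\infty\le C_{\omega_0}\log(e+G)$. Since $G_0\le G$, Gronwall's inequality bounds $G$ on $[0,T]$ independently of $\lambda$.

By (Y2), $\gamma^\lambda\to\gamma$ and $\zeta^\lambda\to\omega$ uniformly as $\lambda\to0$. The functions $\zeta^\lambda$ are uniformly Lipschitz, so they converge in $C^{1/2}$ as well. Therefore
\begin{equation}\label{zeta}
D\K*\zeta^\lambda\to Du\quad\text{uniformly on }[0,T]\times\T^2 .
\end{equation}
This is the compactness of $\Gamma$ in nonlinear form.

From now on, the constants $C$ and those implied by $O(\varepsilon)$ depend only on $\phi$, $R$ and $T$, while $o(1)$ refers to $\lambda\to0$ and is uniform in time. The sets $\gamma_t^\lambda(B_\lambda)$ shrink to $\gamma_t(a)$. On them, \eqref{theta} and \eqref{zeta} give
\[
|Du^\lambda-A(t)|\le C_\phi\,\varepsilon\log(e+G_0)+o(1).
\]
Since $|A|\le2R$, Gronwall's inequality shows that $G_0\le C$ for small $\lambda$. A second application gives $D\gamma^\lambda_t=F(t)+O(\varepsilon)+o(1)$ on $B_\lambda$. Hence
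\[
Z^\lambda(t,y):=\frac{\gamma_t^\lambda(a+\lambda y)-\gamma^\lambda_t(a)}{\lambda}=F(t)y+O(\varepsilon)+o(1),\qquad|y|\le r_\phi .
\]
If $\varepsilon_0$ is small, $Z^\lambda$ is thus bounded away from zero on $\supp\phi$.

Near the origin, $\K(z)$ differs from $i/(2\pi\bar z)$ by a smooth function. It follows that
\begin{align*}
\partial_{\bar z}(\K*\theta^\lambda)(t,\gamma_t^\lambda(a))
&=-\frac{i\varepsilon}{2\pi}\int\phi(y)\,\big(\overline{Z^\lambda(t,y)}\big)^{-2}\,dy+o(1)\\
&=\varepsilon V_\phi(\sigma)(t)+O(\varepsilon^2)+o(1).
\end{align*}
By \eqref{zeta}, the contribution of $\zeta^\lambda$ to $\sigma^\lambda$ is $\sigma+o(1)$.
\end{proof}

The second lemma shows that at a simple history the fields $V_\phi$ span a dense subspace.

\begin{lemma}\label{simple}
The set $\mathcal S$ of simple histories is open and connected in $\mathcal B$. For each $\sigma\in\mathcal S$, the set $\{V_\phi(\sigma):\phi\text{ a profile}\}$ is dense in $\mathcal B$.
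\end{lemma}

\begin{proof}
Under $\sigma\mapsto\nu$, the set $\mathcal S$ corresponds to the $C^1$ embeddings $[0,T]\to\mathbb D$ starting at $0$, and these form an open set. Any such $\nu$ is joined through embeddings to $c\nu$, with $c>0$ so small that $cT\norm{\dot\nu}<1$. The curves $t\mapsto c\nu(st)/s$, with $s$ decreasing from $1$ to $0$, then join it to the segment $t\mapsto c\dot\nu(0)t$. The segments $t\mapsto vt$ with $0<|v|<1/T$ form a connected set, so $\mathcal S$ is connected.

For an integer $n\ge0$ and $c\in\C$, consider the profile
\[
\phi(re^{i\vartheta})=\chi(r)\operatorname{Re}\big(c\,e^{2i(n+1)\vartheta}\big),
\]
where $\chi\in C_c^\infty(0,\infty)$ and $\int\chi(r)\,dr/r=1$. With $y=re^{i\vartheta}$ we have
\[
(Fy)^{-2}=\alpha^{-2}r^{-2}\sum_{m\ge0}(m+1)(-\nu)^me^{-2i(m+1)\vartheta},
\]
and so $\overline{V_\phi(\sigma)}=\frac i2\,c\,(n+1)\,\alpha^{-2}(-\nu)^n$. By linearity, $\overline{V_\phi(\sigma)}$ can be made equal to $\alpha^{-2}$ times any complex polynomial in $\nu$. Walsh's theorem \cite{walsh} states that every continuous complex function on a Jordan arc is a uniform limit of polynomials. Since $\nu$ parametrizes a Jordan arc, this proves density.
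\end{proof}

\begin{proof}[Proof of Proposition \ref{steering}]
Let $\mathcal R$ be the set of $\tau\in\mathcal S$ for which \eqref{reach} can be achieved for every $\delta>0$. It contains $\sigma$ and is closed in $\mathcal S$. By Lemma \ref{simple} it suffices to show that it is open.

We first prove that $\mathcal R$ is invariant under the fields $V_\phi$. Let $\tau(\cdot)$ be an integral curve of $V_\phi$ which lies in $\mathcal S$ on $[0,s]$, with $\tau(0)\in\mathcal R$. Start from a datum satisfying \eqref{reach} for $\tau(0)$ and a small $\delta$, and call its history $\sigma_0$. Put $\varepsilon=s/n$ and apply Lemma \ref{step} $n$ times, adding $\varepsilon\phi_{\lambda_j}$ at the $j$th step. Each $\phi_{\lambda_j}$ vanishes near $a$, so the vorticity at $a$ does not change. We choose $\lambda_j\le\lambda_{j-1}/2$ so small that the supports are disjoint and the successive histories satisfy
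\[
\norm{\sigma_j-\sigma_{j-1}-\varepsilon V_\phi(\sigma_{j-1})}\le2C\varepsilon^2 .
\]
This is Euler's method for the equation $\tau'=V_\phi(\tau)$. The usual induction gives $\norm{\sigma_j-\tau(j\varepsilon)}\le C'(\delta+1/n)$, with $C'$ independent of $\delta$ and $n$. In particular one value of $R$ serves for all the steps.

The added vorticity is $h=\varepsilon\sum_j\phi_{\lambda_j}$, and $\norm{h}_\infty=\varepsilon\norm{\phi}_\infty$. Bernstein's inequalities give
\[
\norm{\Delta_m\phi_\lambda}_\infty\le C_\phi\min\{2^m\lambda,(2^m\lambda)^{-1}\}.
\]
As the $\lambda_j$ are lacunary, the sequence $\norm{\Delta_mh}_\infty$ has supremum at most $C\varepsilon$ and sum at most $C\varepsilon n$. Hence $\norm{h}_{X_q}\le Cs\,n^{1/q-1}$, which tends to zero because $q>1$. Letting $n\to\infty$ and $\delta\to0$, we conclude that $\tau(s)\in\mathcal R$.

Now let $\tau_0\in\mathcal R$, and let $E\subset\mathcal S$ be a closed ball of radius $3r$ about $\tau_0$. Take any $\tau$ with $\norm{\tau-\tau_0}<r$. Apply Ekeland's principle \cite{ekeland} to the function $\norm{\cdot-\tau}$ on the complete metric space $\mathcal R\cap E$. It provides $\tau_1\in\mathcal R\cap E$ such that $d:=\norm{\tau_1-\tau}<r$ and
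\begin{equation}\label{ekeland}
\norm{\tau'-\tau}+\tfrac12\norm{\tau'-\tau_1}\ge d\qquad\text{for all }\tau'\in\mathcal R\cap E .
\end{equation}
Note that $\tau_1$ is interior to $E$. If $d>0$, Lemma \ref{simple} gives a profile with $\norm{V_\phi(\tau_1)-(\tau-\tau_1)}\le d/4$. Follow $V_\phi$ from $\tau_1$ for a short time $s$. We reach a point $\tau'\in\mathcal R\cap E$ at which the left side of \eqref{ekeland} is at most
\[
\big(1-\tfrac34s\big)d+\tfrac58sd+o(s)<d .
\]
This contradiction shows that $\tau=\tau_1\in\mathcal R$. Thus $\mathcal R$ is open.
\end{proof}

\subsection{Conjugate Points and the Breakdown of Least Action}
We can now show that the error term in Theorem \ref{minimality}(ii) cannot be removed, and that $q=1$ is the only exponent for which part (i) holds in $X_q$.

\begin{theorem}\label{failure}
Let $1<q\le\infty$. There is a dense $G_\delta$ set of initial vorticities in $X_q$ whose Yudovich solutions have the following property. For every interval $J=(0,T)$ and every non-empty open set $U\subset\T^2$, the index form $I_u$ is negative definite on an infinite-dimensional subspace of $C_c^\infty(J\times U)$. If $q=\infty$, the same holds for every bounded open interval $J\subset\R$.
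\end{theorem}

By Lemma \ref{second variation}, such a flow is not even a local minimizer on $J$. Its action is lowered by composing it with smooth area-preserving diffeomorphisms which are arbitrarily $C^\infty$-close to the identity and equal to it outside $J\times U$.

The negative direction will come from one Fourier mode of the vorticity. Let $u$ be a smooth solution on $[0,T]$. Write $\gamma_t^{-1}=(\varphi_1,\varphi_2)$ and put
\[
\varphi=\varphi_1+\varphi_2,\qquad\kappa_j=|\nabla\varphi_j|^2,\qquad\kappa=|\nabla\varphi|^2 .
\]
The phases $\varphi_j$ are transported by $u$, and $\{\varphi_1,\varphi_2\}=1$. In particular $\kappa>0$ and $\kappa_1+\kappa_2\ge2$. For $\varepsilon>0$ and a positive integer $N$, let $u_N$ be the solution with initial vorticity $\omega_0+\varepsilon\cos N(x_1+x_2)$.

\begin{lemma}\label{wave}
Put $\psi_N=-\varepsilon N^{-2}\kappa^{-1}\cos N\varphi$ and $e_N=u_N-u-\symp\psi_N$. Then, uniformly on $[0,T]$,
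\[
\norm{e_N}_{L^2}=O(N^{-2}),\qquad\norm{\nabla e_N}_{L^2}=O(N^{-1}).
\]
\end{lemma}

\begin{proof}
There are smooth functions $c_1,c_2$, independent of $N$ and vanishing at $t=0$, such that
\begin{equation}\label{laplacian}
\Delta\psi_N=\varepsilon\cos N\varphi+N^{-1}c_1\sin N\varphi+N^{-2}c_2\cos N\varphi .
\end{equation}
In particular $e_N(0)=0$. The function $\omega+\Delta\psi_N$ satisfies the vorticity equation with the error
\[
r_N=(\partial_t+u\cdot\nabla)\Delta\psi_N+\{\psi_N,\omega\}+\{\psi_N,\Delta\psi_N\}.
\]
The first term of \eqref{laplacian} is transported by $u$. In the last bracket, the terms in which both derivatives fall on the phase vanish. Hence
\[
r_N=N^{-1}(b_1\sin N\varphi+b_2\sin2N\varphi)+O(N^{-2}),
\]
with $b_1,b_2$ smooth and independent of $N$. So $\norm{r_N}_{L^2}=O(N^{-1})$. Since $\nabla\varphi$ never vanishes, an integration by parts gives $\norm{r_N}_{H^{-1}}=O(N^{-2})$.

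The field $u+\symp\psi_N$ thus solves \eqref{euler} with the force $\symp\Delta^{-1}r_N$, which is $O(N^{-2})$ in $L^2$. Its gradient is bounded independently of $N$, so the energy estimate gives the first claim. The curl of $e_N$ is transported by $u_N$ with the source $-e_N\cdot\nabla(\omega+\Delta\psi_N)-r_N$. This is $O(N^{-1})$ in $L^2$, which gives the second claim.
\end{proof}

Fix $P,Q\in C_c^\infty((0,T);[0,1])$ such that $\dot P$ and $\dot Q$ have disjoint supports and $(P,Q)$ runs once counterclockwise around the boundary of the unit square. Then
\begin{equation}\label{area}
\int_0^T(P\dot Q-Q\dot P)\,dt=2 .
\end{equation}
Given $\varepsilon>0$, choose $\delta_0>0$ such that $2\delta_0\int_0^T(\dot P^2+\dot Q^2)\,dt<\varepsilon/4$.

\begin{lemma}\label{negative}
Let $\varepsilon T\le1/400$. Suppose that along the trajectory $\gamma_t(a)$, $0\le t\le T$, we have
\begin{equation}\label{zigzag}
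\kappa_1+\kappa_2<2\kappa,\qquad\kappa_1<\delta_0\ \text{ for }t\in\supp\dot P,\qquad\kappa_2<\delta_0\ \text{ for }t\in\supp\dot Q .
\end{equation}
Let $\rho_0\neq0$ be smooth and supported in a sufficiently small neighborhood of $a$. Put $\rho=\rho_0\circ\gamma_t^{-1}$ and
\[
f_N=N^{-1}\rho\,\big(P\cos N\varphi_1+Q\cos N\varphi_2\big).
\]
Then $I_{u_N}(f_N)<0$ for all large $N$.
\end{lemma}

\begin{proof}
We may assume that \eqref{zigzag} holds on the support of $\rho$. There we have $\kappa\ge1$. Write $s_j=\sin N\varphi_j$. Below, $O(N^{-1})$ denotes a term of this size in $L^2(\T^2)$, uniformly in time. The gradient of $f_N$ is bounded, and
\[
\nabla f_N=-\rho\,(Ps_1\nabla\varphi_1+Qs_2\nabla\varphi_2)+O(N^{-1}),
\]
where the error is also $O(N^{-1})$ pointwise. The material derivative of $f_N$ along $u_N$ is
\[
g_N=N^{-1}\rho\,(\dot P\cos N\varphi_1+\dot Q\cos N\varphi_2)+\{\psi_N,f_N\}+e_N\cdot\nabla f_N .
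\]
By Lemma \ref{wave}, the gradient of the last term is $O(N^{-1})$. The middle term equals $\varepsilon N^{-1}\kappa^{-1}\rho\,(Ps_1-Qs_2)\sin N\varphi$, up to a function whose gradient is $O(N^{-1})$. Hence
\begin{equation}\label{gradient}
\begin{split}
\nabla g_N={}&-\rho\,(\dot Ps_1\nabla\varphi_1+\dot Qs_2\nabla\varphi_2)\\
&+\varepsilon\kappa^{-1}\rho\,(h_1\nabla\varphi_1+h_2\nabla\varphi_2)+O(N^{-1}),
\end{split}
\end{equation}
with $|h_1|,|h_2|\le3$.

By \eqref{zigzag}, the square of the first term in \eqref{gradient} is at most $\delta_0\rho^2(\dot P^2+\dot Q^2)$. The square of the second is at most $18\varepsilon^2\kappa^{-2}\rho^2(\kappa_1+\kappa_2)\le36\varepsilon^2\rho^2$. By the choice of $\delta_0$,
\begin{equation}\label{kinetic}
\limsup_{N\to\infty}\iint|\nabla g_N|^2\,dx\,dt\le\Big(\frac\varepsilon4+72\,\varepsilon^2T\Big)\norm{\rho_0}_{L^2}^2 .
\end{equation}

We turn to the second term of \eqref{index}. Since $\{\varphi_1,\varphi_2\}=1$, we have
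\[
\{f_N,g_N\}=\rho^2(P\dot Q-Q\dot P)\,s_1s_2-\varepsilon\kappa^{-1}\rho^2(Ps_1h_2-Qs_2h_1)+O(N^{-1}),
\]
and the middle term is bounded by $6\varepsilon\rho^2$. By \eqref{laplacian} and Lemma \ref{wave}, the vorticity of $u_N$ is $\omega_N=\omega+\varepsilon\cos N\varphi+O(N^{-1})$. The smooth part does not contribute in the limit, because
\[
\int\omega\{f_N,g_N\}\,dx=\int f_N\{g_N,\omega\}\,dx\longrightarrow0 .
\]
For the oscillating part we use $(\varphi_1,\varphi_2)$ as coordinates. The mean value of $\cos(y_1+y_2)\sin y_1\sin y_2$ is $-\frac14$, so \eqref{area} gives
\[
\limsup_{N\to\infty}\iint\omega_N\{f_N,g_N\}\,dx\,dt\le\Big(-\frac\varepsilon2+6\,\varepsilon^2T\Big)\norm{\rho_0}_{L^2}^2 .
\]
Adding \eqref{kinetic}, we obtain $\limsup I_{u_N}(f_N)\le\varepsilon\,(78\,\varepsilon T-\frac14)\norm{\rho_0}_{L^2}^2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
For a bounded open interval $J$ and an open disc $U$, let $\mathcal O(J,U)$ be the set of bounded initial vorticities such that $I_u(f)<0$ for some $f\in C_c^\infty(J\times U)$. By (Y2) and Lemma \ref{second variation}, its intersection with $X_q$ is open. We claim that this intersection is dense when $J=(0,T_0)$.

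Let $\omega_0$ be smooth and let $a$ be the center of $U$. Adding $c\cos(x_1-a_1)$ to $\omega_0$ changes $\sigma(0)$ by $ic/2$, so we may assume that $\sigma(0)\ne0$. Then $\dot\nu(0)\neq0$, and $\sigma$ is simple on $[0,T]$ for small $T\le T_0$. Velocities are bounded by $C\norm{\omega_0}_\infty$. After decreasing $T$ we may therefore assume that the trajectory of $a$ stays in $U$ for all data within distance $1$ of $\omega_0$.

Fix $0<\varepsilon<\min\{1,1/(400T)\}$, and choose $P$, $Q$ and $\delta_0$ as above. Take $m_*\in(0,1)$ with $(1-m_*)/(1+m_*)<\delta_0$. Let $m:[0,T]\to(-1,1)$ be a $C^1$ function with
\[
m(0)=0,\qquad m=m_*\ \text{ on }\supp\dot P,\qquad m=-m_*\ \text{ on }\supp\dot Q .
\]
Along a trajectory, $\kappa_1$, $\kappa_2$ and $\kappa$ are the values of \eqref{metric} at $\xi=1$, $i$ and $1+i$. For the curve $\nu=m$ they are
\[
\kappa_1=\frac{1-m}{1+m},\qquad\kappa_2=\frac{1+m}{1-m},\qquad\kappa=\kappa_1+\kappa_2,
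\]
and these satisfy \eqref{zigzag}. The inequalities \eqref{zigzag} are strict, so they also hold for $\nu(t)=m(t)+i\varsigma t$ when $\varsigma>0$ is small. This curve is embedded, since its imaginary part has positive derivative. It therefore defines a simple history $\tau$, and \eqref{zigzag} holds for all histories near $\tau$.

By Proposition \ref{steering} there is a smooth $\tilde\omega_0$ with $\norm{\tilde\omega_0-\omega_0}_{X_q}<\varepsilon$ whose solution satisfies \eqref{zigzag} along the trajectory of $a$. Apply Lemma \ref{negative} to this solution, with $\rho_0$ supported so close to $a$ that $\rho$ is supported in $U$. For large $N$ we get
\[
\tilde\omega_0+\varepsilon\cos N(x_1+x_2)\in\mathcal O(J,U).
\]
The norm of $\cos N(x_1+x_2)$ in $X_q$ is bounded independently of $N$. So this datum lies within $C\varepsilon$ of $\omega_0$, and the claim follows.

If $q=\infty$ and $J=(t_1,t_2)$, then $\mathcal O(J,U)\cap X_\infty$ is the preimage of $\mathcal O((0,t_2-t_1),U)\cap X_\infty$ under the homeomorphism $\omega_0\mapsto\omega(t_1)$. It is therefore dense as well.

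Now intersect the sets $\mathcal O(J,U)\cap X_q$ over all discs with rational center and radius, and over all intervals of the stated type with rational endpoints. By Baire's theorem the result is a dense $G_\delta$ set. Every non-empty open set contains infinitely many disjoint rational discs, and test functions with disjoint supports are orthogonal for $I_u$. This gives the infinite-dimensional negative subspace.
\end{proof}

The theorem has consequences for smooth flows. The Morse index theorem of \cite{misiolekpreston} states that the index of a geodesic segment in $\D^s_\mu$ equals the number of its interior conjugate points, counted with multiplicity. The bound on this number in \cite{bhmp} involves the deformation of the flow. It cannot be replaced by a bound in terms of $\norm{\omega_0}_\infty$.

\begin{corollary}
Let $s>2$, $\varepsilon>0$ and $n\ge1$. There is a smooth Euler flow with $\norm{\omega_0}_\infty<\varepsilon$ which has at least $n$ conjugate points in $0<t<1$, counted with multiplicity. Moreover, $\exp_e$ is not injective on the set of divergence-free $H^s$ fields whose vorticity is smaller than $\varepsilon$.
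\end{corollary}

\begin{proof}
For disjoint discs $U_1,\dots,U_n$, the set $\bigcap_j\mathcal O((0,1),U_j)$ meets $X_\infty$ in an open dense set. It therefore contains a smooth datum with $\norm{\omega_0}_\infty<\varepsilon$. The corresponding geodesic has index at least $n$, which proves the first statement. In particular $tu_0$ is a conjugate vector for some $0<t<1$. By a theorem of Misio{\l}ek \cite{misiolek}, $\exp_e$ is not injective in any $H^s$ neighborhood of a conjugate vector. This proves the second statement.
\end{proof}

We end with an example showing that the principle also fails for vortex patches.

\begin{example}
Let $\mathcal P$ be the set of mean-zero vorticities with $|\omega_0|\le1$, with the $L^2$ distance between the corresponding velocities. This is a compact metric space, and its topology is the weak-$*$ topology. By (Y2) and Lemma \ref{second variation}, each set $\mathcal O(J,U)\cap\mathcal P$ is open in $\mathcal P$. It is dense by Theorem \ref{failure}, because continuous functions with $\norm{\omega_0}_\infty<1$ are dense in $\mathcal P$.

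The elements of $\mathcal P$ taking only the values $\pm1$ are also dense, as one sees by dividing small squares in suitable proportions. They form a $G_\delta$ set, being the points where the lower semicontinuous function $\norm{\omega_0}_{L^2}$ attains its maximum. By Baire's theorem there is a measurable set $E\subset\T^2$ such that the flow of the patch $\omega_0=2\cdot\mathbf 1_E-1$ minimizes the action on no time interval.
\end{example}

Several questions remain. Our control of the strain uses widely separated scales and is not quantitative. It therefore gives no explicit modulus of continuity for which the principle fails, and it would be interesting to find the optimal one. For the same reason we do not know whether the exponential rate in Theorem \ref{minimality}(ii) is attained. Finally, we have treated only the flat torus. Since the strain is controlled by a local construction, we expect the same results on other surfaces.

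\begin{thebibliography}{99}

\bibitem{alazardsaid} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.

\bibitem{ambrosiofigalli} L. Ambrosio and A. Figalli, \emph{Geodesics in the space of measure-preserving maps and plans}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 421--462.

\bibitem{arnold} V. I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{bhmp} M. Bauer, P. Heslin, G. Misio{\l}ek and S. C. Preston, \emph{Geometric analysis of the generalized surface quasi-geostrophic equations}, arXiv preprint, December 2023.

\bibitem{bourgainli} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. \textbf{201} (2015), 97--157.

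\bibitem{brenier} Y. Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. \textbf{2} (1989), 225--255.

\bibitem{craik} A. D. D. Craik and W. O. Criminale, \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}, Proc. Roy. Soc. London Ser. A \textbf{406} (1986), 13--26.

\bibitem{dhm} T. D. Drivas, P. Heslin and G. Misio{\l}ek, \emph{Distance geometry and a hydrodynamical Hopf--Rinow criterion}, arXiv:2610.03926.

\bibitem{drivasla} T. D. Drivas and J. La, \emph{Lagrangian aspects of Yudovich theory for 2D Euler}, arXiv:2509.21121.

\bibitem{dmsy} T. D. Drivas, G. Misio{\l}ek, B. Shi and T. Yoneda, \emph{Conjugate and cut points in ideal fluid motion}, Ann. Math. Qu\'ebec \textbf{46} (2022), 207--225.

\bibitem{ebinmarsden} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

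\bibitem{emp} D. G. Ebin, G. Misio{\l}ek and S. C. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), 850--868.

\bibitem{ekeland} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{elgindijeong} T. M. Elgindi and I.-J. Jeong, \emph{Ill-posedness for the incompressible Euler equations in critical Sobolev spaces}, Ann. PDE \textbf{3} (2017), Paper No. 7.

\bibitem{guoliyin} Z. Guo, J. Li and Z. Yin, \emph{Local well-posedness of the incompressible Euler equations in $B^1_{\infty,1}$ and the inviscid limit of the Navier--Stokes equations}, J. Funct. Anal. \textbf{276} (2019), 2821--2830.

\bibitem{lifschitz} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A \textbf{3} (1991), 2644--2651.

\bibitem{majdabertozzi} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

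\bibitem{misiolek} G. Misio{\l}ek, \emph{The exponential map near conjugate points in 2D hydrodynamics}, Arnold Math. J. \textbf{1} (2015), 243--251.

\bibitem{misiolekpreston} G. Misio{\l}ek and S. C. Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. \textbf{179} (2010), 191--227.

\bibitem{pakpark} H. C. Pak and Y. J. Park, \emph{Existence of solution for the Euler equations in a critical Besov space $B^1_{\infty,1}(\R^n)$}, Comm. Partial Differential Equations \textbf{29} (2004), 1149--1166.

\bibitem{preston} S. C. Preston, \emph{On the volumorphism group, the first conjugate point is always the hardest}, Comm. Math. Phys. \textbf{267} (2006), 493--513.

\bibitem{shikhkhalil} K. R. Shikh Khalil, \emph{Strong ill-posedness of the 2d incompressible Euler equation in critical Besov spaces}, arXiv:2606.08924.

\bibitem{shnirelman} A. Shnirelman, \emph{Evolution of singularities, generalized Liapunov function and generalized integral for an ideal incompressible fluid}, Amer. J. Math. \textbf{119} (1997), 579--608.

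\bibitem{walsh} J. L. Walsh, \emph{\"Uber die Entwicklung einer Funktion einer komplexen Ver\"anderlichen nach Polynomen}, Math. Ann. \textbf{96} (1927), 437--450.

\bibitem{yudovich} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
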